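\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\du}{{}^\star}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\g}{\mathfrak g}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\scc}{\mathsf c}
\newcommand{\sd}{\mathsf d}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}

\title{Poisson-Lie T-dualization and Yang-Baxter deformations of type II pure spinor superstring in double space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article we T-dualize the complete pure spinor action of the type II superstring in double space. The ghost couplings and the dependence on fermionic coordinates are kept, the R-R field strength need not be invertible, and the dualized directions need not be isometries. One covariance requirement fixes every dual coupling, without sign ambiguity, for abelian, non-abelian and Poisson-Lie dualities along bosonic or fermionic directions. We prove that classical BRST invariance is preserved, derive the change of chirality, and obtain the dual dilaton in the unimodular case. The same method gives the homogeneous Yang-Baxter deformations of any pure spinor background with symmetries. It also gives a pure spinor action for the $\eta$-deformed $AdS_5\times S^5$ superstring that is BRST invariant to all orders in $\eta$.
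\end{abstract}

\section{Introduction}

T-duality identifies strings that move in different backgrounds. The Buscher procedure \cite{B} constructs the dual background by gauging an isometry. Double space offers another description \cite{Duff}, in which the initial and dual coordinates are treated together and the duality acts on them linearly.

Nikoli\'c and Sazdovi\'c applied this description to the type II superstring in pure spinor formulation. With fermionic momenta present, it did not determine the dual R-R field strength \cite{NS1}. They recovered that field in \cite{NS2} by integrating the momenta out. Their result concerns the full bosonic T-dualization of a constant background with decoupled ghosts and invertible R-R field strength. It leaves a sign undetermined in the NS-R fields and does not treat the dilaton. Later work added fermionic directions \cite{Sim} and an infinitesimal coordinate dependence of the R-R field \cite{DNO}.

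More is known outside that approach. For abelian isometries the complete Berkovits-Howe action \cite{BH} was dualized in \cite{BPT,BM,SST}, and the heterotic case was studied in \cite{Ch}. Non-abelian and Poisson-Lie dualities \cite{KS} were worked out for the Green-Schwarz string and its superspace geometry in \cite{BW,BHPZ}. That string has neither ghost couplings nor pure spinor BRST currents. Zavaleta \cite{Z} expressed the pure spinor action and its BRST conditions through a generalized metric, and we build on his formulation. Yang-Baxter deformations of the pure spinor string were studied for $AdS_5\times S^5$, at low orders in \cite{BBMR} and to all orders in \cite{BR}. The latter article treats only the homogeneous Yang-Baxter equation.

In this article we T-dualize the complete action, with no expansion in the background fields, for the Poisson-Lie class with spectator coordinates. We show that the dual is again a Berkovits-Howe action and find all of its couplings. We prove that it is BRST invariant exactly when the initial action is, and we determine its chirality and dilaton. We then extend the result of \cite{BR} in two directions: to arbitrary backgrounds with symmetries, and to the modified Yang-Baxter equation on $AdS_5\times S^5$. To our knowledge these results are new beyond the abelian case and the case treated in \cite{BR}. All arguments are classical and local in the target space.

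\section{Type II superstring in double space}

In this section we introduce the action and write its transformation law and BRST conditions in double space. The generalized metric and the conditions (\ref{brst}) are essentially those of \cite{Z}. We derive them in the form needed later.

\subsection{Type II superstring in pure spinor formulation}

Let $z^M$ be coordinates of a $(10|32)$-dimensional superspace with supervielbein $(E^a,E^\alpha,\bar E^{\bar\alpha})$. The ghosts $\lambda,\bar\lambda$ are nonzero pure spinors. Each lies on a cone of complex dimension 11, which we treat holomorphically, and $w,\bar w$ are covectors on these cones. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the action is $\frac12\int d\tau d\sigma\,L$, where \cite{BH}
\begin{align}\label{BHaction}
L={}&\E(\partial_+z,\partial_-z)+d_\alpha E^\alpha(\partial_-z)+\bar d_{\bar\alpha}\bar E^{\bar\alpha}(\partial_+z)+w\nabla_-\lambda+\bar w\nabla_+\bar\lambda\nonumber\\
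&+dP\bar d+(wC\lambda)\bar d+d(\bar w\bar C\bar\lambda)+S(w\lambda,\bar w\bar\lambda)\,.
\end{align}
Here $\E=G+B$, $G=\eta_{ab}E^aE^b$, $\nabla\lambda=d\lambda+\Omega\lambda$ and $\nabla\bar\lambda=d\bar\lambda+\bar\Omega\bar\lambda$. All fields depend on $z$. The fields $\Omega,\bar\Omega,C,\bar C,S$ act on the ghosts by Lorentz and scale generators. The dilaton $\Phi$ enters through the Fradkin-Tseytlin term.

We give all vectors and covectors Grassmann-valued components which make them even, and we define transposition by their pairing. The usual identities of linear algebra and calculus then hold without extra signs, with supertrace and Berezinian in place of trace and determinant. In the same spirit we write $\chi=\epsilon\lambda$ and $\bar\chi=\bar\epsilon\bar\lambda$, with constant odd parameters.

The background is called BRST invariant if $\partial_-(\chi d)=\partial_+(\bar\chi\bar d)=0$ and the two charges are nilpotent and anticommute. We will use the following results of \cite{BH}, collected in Section 2 of \cite{BC}. BRST invariance gives the superspace constraints, among them
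\begin{equation}\label{constr}
(dB)_{\alpha\beta\gamma}=0\,,\qquad T_{\alpha(ab)}=0\,,\qquad T_{\alpha\bar\beta}{}^{\bar\gamma}=0\,,
\end{equation}
and their barred counterparts. Local Lorentz and scale transformations bring the torsion to the form
\begin{equation}\label{gauge}
T_{\alpha\beta}{}^a=\gamma^a_{\alpha\beta}\,,\qquad T_{\bar\alpha\bar\beta}{}^a=\gamma^a_{\bar\alpha\bar\beta}\,.
\end{equation}
A shift of $d,\bar d$, which changes neither the supervielbein nor the BRST currents, then sets $T_{\alpha\beta}{}^\gamma=T_{\bar\alpha\bar\beta}{}^{\bar\gamma}=0$. In this gauge the scale parts $\omega,\bar\omega$ of $\Omega,\bar\Omega$ obey $\bar\omega_\alpha=\omega_{\bar\alpha}=0$, and the dilaton is required to satisfy
\begin{equation}\label{dil}
D_\alpha\Phi=4\omega_\alpha\,,\qquad \bar D_{\bar\alpha}\Phi=4\bar\omega_{\bar\alpha}\,.
\end{equation}
These conditions imply one-loop conformal invariance \cite{BC}.

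\subsection{T-dual transformation law and generalized metric}

Let us regard the ghosts as coordinates, $X=(z,\lambda,\bar\lambda)$, and put
\begin{equation}
\pi=(d,w)\,,\quad \bar\pi=(\bar d,\bar w)\,,\quad \psi=(E^\alpha,\nabla\lambda)\,,\quad \bar\psi=(\bar E^{\bar\alpha},\nabla\bar\lambda)\,.
\end{equation}
The one-forms $(E^a,\psi,\bar\psi)$ are a coframe. Collecting the second line of (\ref{BHaction}) in a matrix $\PP$, and writing $v_\pm=\partial_\pm X$, we have
\begin{equation}\label{L}
L=v_+^T\E v_-+\pi^T\psi v_-+v_+^T\bar\psi^T\bar\pi+\pi^T\PP\bar\pi\,.
\end{equation}

A double vector is a pair $s=(v,\xi)$ of a vector and a covector, and the pairing is $\langle s,s'\rangle=\xi(v')+\xi'(v)$. Define $Z_\pm=(v_\pm,\pm\partial L/\partial v_\mp)$. Along an isometry the second entry is the derivative $\partial_\pm Y$ of the T-dual coordinate. On the equations of motion for $\pi$ and $\bar\pi$, the vectors $Z_\pm$ belong to the subspaces
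\begin{align}
V_+&=\{(v,\ \E^Tv+\psi^T\pi):\ \bar\psi v+\PP^T\pi=0\}\,,\label{Vp}\\
V_-&=\{(v,\ -\E v-\bar\psi^T\bar\pi):\ \psi v+\PP\bar\pi=0\}\,.\label{Vm}
\end{align}
We call $\pi$ and $\bar\pi$ the labels of these vectors. The defining conditions give $\langle Z_+,Z_-\rangle=\pi^T\psi v_--\bar\pi^T\bar\psi v_+=0$. The quantities $(E^av,\psi v,\pi)$ are free coordinates on $V_+$, and in them the pairing is the nondegenerate form $2G(v,v)+2\pi^T\psi v$. The same applies to $V_-$. Both subspaces have half the total dimension, so double space is their orthogonal sum.

The generalized metric $\HH$ is the operator equal to $\pm1$ on $V_\pm$. The transformation law is therefore
\begin{equation}\label{law}
\HH Z_\pm=\pm Z_\pm\,.
\end{equation}
Unlike the law in \cite{NS1,NS2}, it contains no separate current. The vector $Z=\frac12(Z_+-Z_-)$ equals $(X',p)$, where $p$ is the canonical momentum. If we expand $p+BX'=p_aE^a+\frac12\psi^T\pi+\frac12\bar\psi^T\bar\pi$, then
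\begin{equation}\label{H}
\langle Z,\HH Z\rangle=p_ap^a+G(X',X')+\pi^T\psi X'-\bar\pi^T\bar\psi X'-\pi^T\PP\bar\pi\,.
\end{equation}
The Legendre transform of (\ref{L}) shows that this is twice the Hamiltonian density. No inverse of $P$ occurs.

The labelled subspaces determine all couplings. Indeed, the vectors of $V_-$ with zero label give $\E v$ for $v\in\ker\psi$. Among the vectors of $V_+$ with zero label, those orthogonal to all the others are
\begin{equation}\label{sD}
s_D=(D,\E^TD)\,,\qquad D\in\ker G\cap\ker\bar\psi\,,
\end{equation}
and they give $\E D=-\E^TD$. These two kinds of directions span the tangent space, so $\E$ is known. The covector parts of (\ref{Vp}) and (\ref{Vm}) then give $\psi$ and $\bar\psi$, and the defining conditions give $\PP$.

\subsection{BRST conditions in double space}

Let $Q$ be the vector with $E^a(Q)=\bar\psi(Q)=0$ and $\psi(Q)=(\chi,0)$, and let $\bar Q$ be its barred counterpart. Then
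\begin{equation}
q=(Q,\iota_QB)\in V_+\,,\qquad \bar q=(\bar Q,\iota_{\bar Q}B)\in V_-
\end{equation}
represent the BRST currents, because $2\langle q,Z\rangle=\chi d$ and $2\langle\bar q,Z\rangle=\bar\chi\bar d$.

The canonical brackets give the well-known current algebra \cite{AS}
\begin{equation}\label{alg}
\Big\{\langle s',Z\rangle,\oint f\langle s,Z\rangle\Big\}=f\langle[s,s'],Z\rangle+f'\langle s,s'\rangle\,,
\end{equation}
where $f(\sigma)$ is a test function and
\begin{equation}
[s,s']=\big([v,v'],\ \mathcal L_v\xi'-\iota_{v'}d\xi\big)\,.
\end{equation}
Apply (\ref{alg}) to the Hamiltonian, writing $\dot\HH_s s'=[s,\HH s']-\HH[s,s']$. We obtain
\begin{equation}\label{eom}
\partial_\tau\langle s,Z\rangle-\partial_\sigma\langle\HH s,Z\rangle=-\tfrac12\langle Z,\dot\HH_sZ\rangle=\tfrac12\langle[s,Z_+],Z_-\rangle\,.
\end{equation}
The last expression contains no derivatives of $Z_\pm$, because $V_+\perp V_-$. In particular, for any background fields,
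\begin{equation}\label{hol}
\partial_-(\chi d)=\langle[q,Z_+],Z_-\rangle\,.
\end{equation}

For two BRST vectors with independent odd parameters we have
\begin{equation}\label{qq}
[q,q']=\big([Q,Q'],\ \iota_{[Q,Q']}B+\iota_{Q'}\iota_QdB\big)\,.
\end{equation}
The corresponding charge vanishes if and only if $[Q,Q']=0$ and $\iota_{Q'}\iota_QdB$ is exact. This one-form is quadratic in the ghosts and has no components along their differentials, so it is closed only if it is zero. Consequently, BRST invariance is equivalent to
\begin{equation}\label{brst}
[q,V_+]\subset V_+\,,\qquad [\bar q,V_+]\subset V_+\,,\qquad [q,q']=[q,\bar q]=[\bar q,\bar q']=0\,.
\end{equation}

\section{T-dualization of type II superstring in double space}

In this section we replace the permutation of coordinates by a map between two frames of double space. We then find the dual fields and examine BRST invariance, chirality and the dilaton.

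\subsection{Dual frames}

Let $u^i(z)$ be independent functions, the spectators. Consider a basis $t_A$ of double vectors on superspace with constant $\langle t_A,t_B\rangle$ and
\begin{equation}\label{frame}
[t_A,t_B]=F_{AB}{}^C(u)\,t_C\,,\qquad t_A(u^i)=\rho_A^i(u)\,.
\end{equation}
A double vector acts on functions through its vector part. A second superspace of the same dimension, with a basis $\du t_A$, is dual to the first if it has the same pairing and the same functions $F$ and $\rho$, over the same range of $u$. There are two standard sources of such pairs.

First, $t_A$ may be the coordinate basis, and $\du t_A$ its image under a constant element of $OSp(d,d|2n)$ acting on the non-spectator directions. This includes every partial or full permutation, bosonic or fermionic.

Second, let $\mathfrak d$ be a Lie superalgebra with a nondegenerate invariant pairing, and let $\mathfrak h$ be an isotropic subalgebra of half the dimension. The coset of the corresponding groups carries locally a basis whose pairing and structure constants are those of $\mathfrak d$, and whose vector parts generate the action of $\mathfrak d$ (\cite{BHPZ}, Section 4.1). Multiply the coset by a spectator space with its coordinate basis. Two choices of $\mathfrak h$ then give a dual pair. This is Poisson-Lie duality. The case $\mathfrak d=\g\ltimes\g^*$ with subalgebras $\g^*$ and $\g$ is non-abelian duality.

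We complete both bases by the coordinate vectors and differentials of the ghosts, which we count among the spectators. We call a background \emph{dualizable} if the components of $\HH$, and of $d,\bar d$ as linear functions of $Z$, depend only on spectators. For example, every Lagrangian (\ref{BHaction}) invariant under a freely acting supergroup is dualizable in an invariant basis. In the general Poisson-Lie case neither side needs to have an isometry.

Let $\T$ be the map $t_A\mapsto\du t_A$ between points with equal spectators. We require that the dual model obey the law (\ref{law}) with the same labels:
\begin{equation}\label{cov}
\du\HH=\T\HH\T^{-1}\,,\qquad \du\pi\circ\T=\pi\,,\qquad \du\bar\pi\circ\T=\bar\pi\,.
\end{equation}
For a dualizable background these data do not depend on which initial point with given spectators is used. They imply $\du q=\T q$ and $\du\bar q=\T\bar q$.

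\subsection{T-dual background fields}\label{fields}

Write $\T(v,\xi)=(\sa v+\sbb\xi,\ \scc v+\sd\xi)$. Since $\T$ preserves the pairing,
\begin{equation}\label{orth}
\sa^T\scc+\scc^T\sa=\sbb^T\sd+\sd^T\sbb=\sa\sbb^T+\sbb\sa^T=0\,,\qquad \sa^T\sd+\scc^T\sbb=1\,.
\end{equation}
Define
\begin{equation}
M_-=\sa-\sbb\E\,,\qquad M_+=\sa+\sbb\E^T\,,\qquad \Theta=M_-^{-1}\sbb\,,
\end{equation}
on the open set where $M_-$ is invertible. For the permutation of one bosonic coordinate this is the usual condition $G_{11}\neq0$. Set
\begin{equation}\label{dE}
\du\E=(\sd\E-\scc)M_-^{-1}\,.
\end{equation}
Multiplying out with (\ref{orth}) gives $M_+^T(\sd\E-\scc)=(\scc^T+\E\sd^T)M_-$, and then
\begin{equation}\label{ids}
M_+^T(\sd+\du\E\sbb)=1\,,\qquad M_-^T(\sd-\du\E^T\sbb)=1\,,\qquad \Theta^T=-M_+^{-1}\sbb\,.
\end{equation}
In particular, $M_+$ is invertible too.

A vector of $V_-$ is mapped to $(\du v,\du\xi)$ with $\du v=M_-v-\sbb\bar\psi^T\bar\pi$. Eliminating $v$, we find
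\begin{equation}
\du\xi=-\du\E\,\du v-(\sd+\du\E\sbb)\bar\psi^T\bar\pi\,,\qquad
\psi M_-^{-1}\du v+(\PP+\psi\Theta\bar\psi^T)\bar\pi=0\,.
\end{equation}
For a vector of $V_+$ we have $\du v=M_+v+\sbb\psi^T\pi$, and
\begin{equation}
\du\xi=\du\E^T\du v+(\sd-\du\E^T\sbb)\psi^T\pi\,,\qquad
\bar\psi M_+^{-1}\du v+(\PP^T-\bar\psi M_+^{-1}\sbb\psi^T)\pi=0\,.
\end{equation}
By (\ref{ids}), both results have the form (\ref{Vp}), (\ref{Vm}) with one and the same set of fields,
\begin{equation}\label{dual}
\du\psi=\psi M_-^{-1}\,,\qquad \du\bar\psi=\bar\psi M_+^{-1}\,,\qquad \du\PP=\PP+\psi\Theta\bar\psi^T\,.
\end{equation}

It remains to show that these fields have the structure of (\ref{BHaction}). For every $v$, the map $\T$ sends $(v,\E^Tv)$ to $(M_+v,\du\E^TM_+v)$ and $(v,-\E v)$ to $(M_-v,-\du\E M_-v)$. Comparing norms gives $\du G(M_\pm v,M_\pm v)=G(v,v)$. Hence $\du G$ has rank ten, and its two vielbeins differ by a Lorentz matrix $\Lambda$,
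\begin{equation}\label{Lam}
\du E^a=E^aM_+^{-1}=\Lambda^a{}_b\,E^bM_-^{-1}\,.
\end{equation}
From $M_+-M_-=2\sbb G$ we get $(\du E^a,\du\psi,\du\bar\psi)M_+=(E^a,\psi+2\psi\Theta G,\bar\psi)$. The right side is a unipotent transform of the initial coframe, so the dual forms are a coframe. Moreover, $M_+^{-1}M_-$ is the identity on $\ker G$ and acts as $\Lambda$ on the quotient. Therefore
\begin{equation}\label{ber}
\Ber\du E=\frac{\Ber E}{\Ber M_+}\,,\qquad \det\Lambda=\frac{\Ber M_-}{\Ber M_+}\,,
\end{equation}
where $E$ denotes the whole supervielbein. Up to this point we have used only that $\T$ preserves the pairing.

The map of Section 3.1 is independent of the ghosts and is the identity in their directions. So $M_\pm$ and $\Theta$ act only on superspace indices, and (\ref{dual}) becomes
\begin{align}\label{comp}
\du E^\alpha&=E^\alpha M_-^{-1}\,,& \du\Omega&=\Omega M_-^{-1}\,,\nonumber\\
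\du\bar E^{\bar\alpha}&=\bar E^{\bar\alpha}M_+^{-1}\,,& \du\bar\Omega&=\bar\Omega M_+^{-1}\,,\nonumber\\
\du P^{\alpha\bar\beta}&=P^{\alpha\bar\beta}+\Theta(E^\alpha,\bar E^{\bar\beta})\,,& \du S&=S+\Theta(\Omega,\bar\Omega)\,,\nonumber\\
\du C^{\bar\beta}&=C^{\bar\beta}+\Theta(\Omega,\bar E^{\bar\beta})\,,& \du\bar C^{\alpha}&=\bar C^{\alpha}+\Theta(E^\alpha,\bar\Omega)\,.
\end{align}
Here $\Theta$ contracts the indices of two one-forms. The ghosts are still acted on by Lorentz and scale generators. We conclude that \emph{the dual of a dualizable Berkovits-Howe action is a Berkovits-Howe action, with couplings (\ref{dE}) and (\ref{comp}).} By the last paragraph of Section 2.2, this is the only solution of (\ref{cov}).

As a check, take the constant background of \cite{NS2}. In the notation of that article, $\E=\kappa\Pi_+$, $\psi=-d\theta-\Psi dx$, $\bar\psi=d\bar\theta+\bar\Psi dx$, $\PP=P/2\kappa$ and $Y=\kappa y/2$. The full permutation gives $M_-^{-1}=-2\Theta_-$ in the bosonic directions, where $\Theta_-\Pi_+=1/2\kappa$. Thus
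\begin{equation}
\du\Pi_+=\tfrac\kappa2\Theta_-\,,\quad \du\Psi=-\kappa\Psi\Theta_-\,,\quad \du\bar\Psi=\kappa\Theta_-\bar\Psi\,,\quad \du P=P+4\kappa\Psi\Theta_-\bar\Psi\,.
\end{equation}
These are the Buscher results of \cite{NS2}. The signs are now fixed within double space, and $P$ is arbitrary.

\subsection{BRST invariance and chirality}\label{chir}

For $s=s^At_A$ and $s'=s'^At_A$, the definition of the bracket gives
\begin{equation}
[s,s']=s^As'^B[t_A,t_B]+s(s'^A)t_A-s'(s^A)t_A+\langle t_A,s'\rangle ds^A\,,
\end{equation}
and $\langle t_B,ds^A\rangle=t_B(s^A)$. If the components depend only on spectators, the components of the right side are computed from the pairing, $F$ and $\rho$ alone. Hence
\begin{equation}\label{hom}
[\T s,\T s']=\T[s,s']\,.
\end{equation}
This is the usual mechanism of Poisson-Lie duality \cite{SV}, here applied with the ghosts among the spectators.

The vectors $q,\bar q$ are of this kind, and such vectors span $V_+$. Each condition in (\ref{brst}) is therefore carried to its dual counterpart, and conversely. \emph{The dual background is BRST invariant if and only if the initial one is.} By (\ref{alg}), the spectators and the currents $\langle t_A,Z\rangle$ also have the same Poisson brackets, Hamiltonian and BRST charges in both models.

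Now let the initial background be BRST invariant and in the gauge (\ref{gauge}). Take $s_D$ from (\ref{sD}) with $\psi(D)$ equal to a constant spinor and no ghost component. Its components depend only on spectators, because $2\langle s_D,Z\rangle$ is a component of $d$. The bracket $[q,s_D]$ lies in $V_+$ and has the form (\ref{qq}), so its label obeys
\begin{equation}
\psi^T\pi=\iota_D\iota_QdB-G[Q,D]\,.
\end{equation}
Evaluating this on $\ker G\cap\ker\bar\psi$ and using $(dB)_{\alpha\beta\gamma}=0$ gives $\pi=0$. On vectors of $V_+$ with zero label, $\T$ acts on the vector part as $M_+$. Then (\ref{hom}) and (\ref{Lam}) give
\begin{equation}
\du E^a([\du Q,\du D])=E^a([Q,D])\,.
\end{equation}
Pure spinors span the spinor space, so this determines the torsion. The barred calculation is the same with $M_-$ in place of $M_+$. We obtain
\begin{equation}
\du T_{\alpha\beta}{}^a=\gamma^a_{\alpha\beta}\,,\qquad \du T_{\bar\alpha\bar\beta}{}^a=\Lambda^a{}_b\gamma^b_{\bar\alpha\bar\beta}\,.
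\end{equation}

The gauge (\ref{gauge}) is restored by rotating all barred spinor indices with the spinor representative of $\Lambda$, as in the abelian case \cite{Has,BPT}. No rescaling is needed. \emph{Types IIA and IIB are exchanged exactly when $\Ber M_-=-\Ber M_+$.} If $\Lambda$ reverses the direction of time, the representative needs a factor $i$, as expected for the type II${}^\star$ theories. For the constant background with $B=0$, the full permutation gives $\Lambda=-1$. Its representative is proportional to the matrix $\Gamma_{11}$ introduced in \cite{NS2}.

\subsection{T-dual dilaton}

Let $\varpi,\bar\varpi$ be the Lorentz invariant holomorphic volume forms on the two cones. Each has degree 8 in its ghost \cite{Nek}. Consider the density
\begin{equation}
\mu=e^{-2\Phi}\Ber E\;dz\;\varpi\,\bar\varpi\,.
\end{equation}
We first rewrite (\ref{dil}) as the invariance of $\mu$; compare \cite{MZ} for the role of the divergence of $Q$. With $R$ the curvature of $\Omega$, Cartan's formula gives
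\begin{equation}
\mathcal L_QE^\alpha=\nabla\chi^\alpha+\iota_QT^\alpha-\Omega(Q)^\alpha{}_\beta E^\beta\,,\qquad
\mathcal L_Q\nabla\lambda=(\iota_QR)\lambda-\Omega(Q)\nabla\lambda\,,
\end{equation}
and $Q(\lambda)=-\Omega(Q)\lambda$. The barred formulas are the same without the term $\nabla\chi$.

Only diagonal blocks contribute to the divergence. In the gauge of Section 2.1 no torsion component appears in their traces, and the forms $E^a$ contribute zero by (\ref{constr}). The sixteen odd forms $E^\alpha$ contribute $16\,\omega(Q)$ and the cone contributes $-8\,\omega(Q)$. The barred sector contributes $8\,\bar\omega(Q)=0$. Hence
\begin{equation}
\dv_\mu Q=2\chi^\alpha(4\omega_\alpha-D_\alpha\Phi)\,,
\end{equation}
and (\ref{dil}) is equivalent to $\dv_\mu Q=\dv_\mu\bar Q=0$. This form is unaffected by Lorentz rotations and by the shift of $d,\bar d$. We can therefore apply it directly to the fields (\ref{comp}).

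Suppose that the two superspaces carry densities $\mu_0\,dz$ and $\du\mu_0\,d\,\du z$ for which $t_A$ and $\du t_A$ have equal divergences, depending only on $u$. For abelian dualities the coordinate densities have this property. In the Poisson-Lie case we may take the invariant densities on the cosets. They exist when both subalgebras are unimodular, since $\mathfrak d/\mathfrak h\cong\mathfrak h^*$. Suppose also that the initial dilaton satisfies (\ref{dil}) and is dualizable, meaning $e^{-2\Phi}\Ber E=h(u)\mu_0$.

Define the dual dilaton by $e^{-2\,\du\Phi}\Ber\du E=h(u)\,\du\mu_0$. Since $\dv(s^At_A)=t_A(s^A)+s^A\dv t_A$, the BRST vectors have the same divergences on both sides. Using (\ref{ber}), we find that \emph{the dual background satisfies (\ref{dil}) with}
\begin{equation}\label{dPhi}
\du\Phi=\Phi-\tfrac12\ln|\Ber M_+|-\tfrac12\ln|\du\mu_0/\mu_0|\,.
\end{equation}
The difference of two solutions is annihilated by $D_\alpha$, $\bar D_{\bar\alpha}$ and their anticommutators, so (\ref{dPhi}) is unique up to a constant. For one bosonic direction it is the Buscher shift $-\frac12\ln G_{11}$. By \cite{BC}, the dual model is conformal at one loop.

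\section{Yang-Baxter deformations in double space}

In this section we apply Section \ref{fields} to a map which also mixes the ghost directions. This allows symmetry groups which do not act freely, as is the case for $AdS_5\times S^5$.

\subsection{Homogeneous deformations of an arbitrary background}

Let a Lie superalgebra $\g$ act on $X$ by vector fields $k(x)$, with $[k(x),k(y)]=k([x,y])$. It acts on spinors by local Lorentz rotations, and we assume that it leaves $L$ invariant. Then $V_\pm$, $q$ and $\bar q$ are invariant. For $s=(v,\xi)$ define $m(s)=k^T\xi\in\g^*$. Given an antisymmetric map $r:\g^*\to\g$, we take the bivector shift familiar from \cite{LO},
\begin{equation}
\T s=s+\big(k(rm(s)),0\big)\,.
\end{equation}
Here $\sa=\sd=1$, $\scc=0$ and $\sbb=krk^T$. Equations (\ref{dE}) and (\ref{dual}) combine into
\begin{equation}\label{YB}
\du L=L+\mathcal J_+^T\,(1-r\,k^T\E k)^{-1}r\,\mathcal J_-\,,
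\end{equation}
with the Noether currents $\mathcal J_+=k^T(\E^Tv_++\psi^T\pi)$ and $\mathcal J_-=k^T(\E v_-+\bar\psi^T\bar\pi)$. The first is linear in $\partial_+z$, $d$ and $w\lambda$, and the second in $\partial_-z$, $\bar d$ and $\bar w\bar\lambda$. So (\ref{YB}) again has the form (\ref{BHaction}).

Let $s$ be invariant and $s'$ arbitrary, with $m=m(s)$ and $m'=m(s')$. For a basis $e_i$ of $\g$ put $k_i=k(e_i)$ and $\delta=(rm)^i\mathcal L_{k_i}$. Invariance of $s$ means $[v,k_i]=0$ and $\iota_{k_i}d\xi=-dm_i$. Together with the antisymmetry of $r$, it gives
\begin{align}
\mathcal L_{k(rm)}\xi'-\iota_{k(rm')}d\xi&=\delta\xi'\,,\nonumber\\
[v,k(rm')]+[k(rm),v']&=\delta v'+krk^T(\mathcal L_v\xi'-\iota_{v'}d\xi)\,,\nonumber\\
[k(rm),k(rm')]&=krk^T\delta\xi'+k(\mathcal Y(m,m'))\,,
\end{align}
where
\begin{equation}
\mathcal Y(m,m')=[rm,rm']+r\big(\mathrm{ad}^T_{rm}m'-\mathrm{ad}^T_{rm'}m\big)\,.
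\end{equation}
Adding these relations to $[s,s']$, we obtain
\begin{equation}\label{anom}
[\T s,\T s']=\T\big([s,s']+\delta s'\big)+\big(k(\mathcal Y(m,m')),0\big)\,.
\end{equation}

The homogeneous Yang-Baxter equation is $\mathcal Y=0$. The operator $\delta$ preserves $V_+$ and annihilates $q$ and $\bar q$, so (\ref{anom}) preserves all the conditions (\ref{brst}). \emph{For every solution $r$, the action (\ref{YB}) is BRST invariant whenever the initial action is.}

The torsion argument of Section \ref{chir} still applies, because $\delta s_D$ is again of the form (\ref{sD}). If the initial dilaton is invariant and obeys (\ref{dil}), then
\begin{equation}
\dv_\mu\du Q=r^{ij}k_i\big(m_j(q)\big)=m(q)\big(r^{ij}[e_i,e_j]\big)\,,
\end{equation}
and likewise for $\du\bar Q$. For unimodular $r$, that is $r^{ij}[e_i,e_j]=0$, the dual dilaton is therefore $\Phi-\frac12\ln|\Ber M_+|$.

\subsection{$\eta$-deformation of $AdS_5\times S^5$}

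Let $\g=\mathfrak{psu}(2,2|4)=\g_0\oplus\g_1\oplus\g_2\oplus\g_3$, identified with $\g^*$ by the supertrace form $(\cdot,\cdot)$. Take $r=\eta\mathsf R$, where $\mathsf R$ is antisymmetric and solves the modified Yang-Baxter equation
\begin{equation}
[\mathsf Rx,\mathsf Ry]-\mathsf R\big([\mathsf Rx,y]+[x,\mathsf Ry]\big)=[x,y]\,.
\end{equation}
Now $\mathcal Y(m,m')=\eta^2[m,m']$, and the last term of (\ref{anom}) survives. We cancel it by starting from an invariant action which is not itself BRST invariant.

Write $g^{-1}dg=A_0+A_1+A_2+A_3$ and $\nabla=d+[A_0,\cdot\,]$. The fields $\lambda,\bar d$ take values in $\g_1$, and $\bar\lambda,d$ in $\g_3$. Define $N\in\g_0$ by $(N,x)=w([x,\lambda])$, and $\bar N$ in the same way. With three constants $a,P,S$, consider
\begin{align}\label{seed}
L_0={}&(A_+,\mathcal DA_-)+(d,A_{1-})+(A_{3+},\bar d)+P(d,\bar d)\nonumber\\
&+w\nabla_-\lambda+\bar w\nabla_+\bar\lambda+S(N,\bar N)\,,\qquad \mathcal DA=-A_1+aA_2+A_3\,.
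\end{align}
This has the form (\ref{BHaction}) on the coset by the local $\g_0$ symmetry. The pure spinor constraint $\{\lambda,\lambda\}=0$ implies
\begin{equation}\label{pure}
[[x,\chi],\lambda]=0\quad(x\in\g_3)\,,\qquad\text{and hence}\qquad [N,\chi]=0\,.
\end{equation}
The vector $k(x)$ is the variation $\delta g=-xg$. So $\mathcal J_\pm=-\Ad_gJ_\pm$, where
\begin{equation}
J_+=N+A_{1+}+aA_{2+}-A_{3+}+d\,,\qquad J_-=\bar N-A_{1-}+\bar d+aA_{2-}+A_{3-}\,.
\end{equation}
It follows that $m(Z_\pm)=\mp\Ad_gJ_\pm$, $m(q)=-\Ad_g\chi$ and $m(\bar q)=\Ad_g\bar\chi$.

We begin with nilpotency. The vectors $Q,\bar Q$ are $\delta g=g\chi$ and $\delta g=g\bar\chi$ at fixed ghosts. We have $[\chi,\chi']=[\bar\chi,\bar\chi']=0$. The variation $\delta g=g[\chi,\bar\chi]$ is gauge equivalent to a rotation of the ghosts, which vanishes by (\ref{pure}) and its barred version. So the commutators of the BRST vectors vanish, and so does $k(\mathcal Y)$ for each pair. The form $dB$ is a combination of $(A_2,[A_1,A_1])$ and $(A_2,[A_3,A_3])$, and its contraction with each pair is zero as well. By (\ref{qq}) and (\ref{anom}), the deformed charges are nilpotent and anticommute for any $a,P,S$.

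By (\ref{hol}) and (\ref{anom}), the deformed left current is holomorphic exactly when
\begin{equation}\label{cond}
\partial_-(\chi,d)+\eta^2(\chi,[J_+,J_-])=0
\end{equation}
on the equations of motion of $L_0$. Vary $L_0$ by $\delta g=fg\chi$, with $f$ an arbitrary function on the world-sheet. Using (\ref{pure}) and the Maurer-Cartan equation
\begin{equation}
\nabla_+A_{3-}-\nabla_-A_{3+}+[A_{1+},A_{2-}]+[A_{2+},A_{1-}]=0\,,
\end{equation}
we get
\begin{equation}
(\chi,\nabla_-d)=\big(\chi,\ (2-a)[A_{1+},A_{2-}]+(a+2)[A_{2+},A_{1-}]-[A_{2+},\bar d]-[A_{3+},\bar N]\big)\,.
\end{equation}
The equations for $d$, $\bar d$ and $w$ are $A_{1-}=-P\bar d$, $A_{3+}=-Pd$ and $\nabla_-\lambda=-S[\bar N,\lambda]$. With them the two terms of (\ref{cond}) become
\begin{align}
\partial_-(\chi,d)&=\big(\chi,\ (2-a)[A_{1+},A_{2-}]-(1+(a+2)P)[A_{2+},\bar d]+(P-S)[d,\bar N]\big)\,,\nonumber\\
(\chi,[J_+,J_-])&=\big(\chi,\ a[A_{1+},A_{2-}]+a(1+P)[A_{2+},\bar d]+(1+P)[d,\bar N]\big)\,.
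\end{align}
Setting the three coefficients in (\ref{cond}) to zero gives, for $\eta^2\neq1$,
\begin{equation}\label{coef}
a=\frac{2}{1-\eta^2}\,,\qquad P=-\frac{1-3\eta^2}{4(1-\eta^2)}\,,\qquad S=-\frac{1-6\eta^2+\eta^4}{4(1-\eta^2)}\,.
\end{equation}
The calculation for the right current follows by exchanging $+$ with $-$, $\g_1$ with $\g_3$, barred with unbarred fields and $\eta$ with $-\eta$. It gives the same values.

Consequently, with $\mathsf R_g=\Ad_g^{-1}\mathsf R\Ad_g$ and the constants (\ref{coef}), \emph{the Lagrangian}
\begin{equation}\label{eta}
L_\eta=L_0+\eta\,\big(J_+,\ (1-\eta\mathsf R_g\mathcal D)^{-1}\mathsf R_gJ_-\big)
\end{equation}
\emph{is of the Berkovits-Howe form and is BRST invariant to all orders in $\eta$.} The pure spinor constraints and the currents $\lambda d$, $\bar\lambda\bar d$ are undeformed.

Let us make three checks. At $\eta=0$, eliminating $d,\bar d$ gives the standard pure spinor action on $AdS_5\times S^5$. Dropping $d,\bar d$ and the ghosts leaves $(A_+,\mathcal D(1-\eta\mathsf R_g\mathcal D)^{-1}A_-)$, the Green-Schwarz $\eta$-model of \cite{DMV} in conformal gauge. Finally, the coefficient of $d\bar d$ in (\ref{eta}) is the $\g_1$ block of
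\begin{equation}
\frac14\Big[1+\frac{2}{1-\eta^2}-4(1-\eta\mathsf R_g\mathcal D)^{-1}\Big]\,.
\end{equation}
Up to conventions and the Lorentz rotation of Section \ref{chir}, this is the R-R bispinor obtained from the torsion constraints in \cite{BW2}.

\section{Conclusion}

In this article we T-dualized the complete pure spinor action in double space. Keeping the equations of motion of $d,\bar d,w,\bar w$ as part of the transformation law places every coupling in the generalized metric. Covariance of that law and of its labels then fixes all dual fields. The fermionic momenta need not be integrated out, and the restrictions of \cite{NS2} to constant fields, full dualization and invertible R-R field strength disappear, together with its sign ambiguity.

We proved that abelian, non-abelian and Poisson-Lie dualities preserve the form of the action and its BRST invariance. The chirality followed from the dual torsion, and the dilaton from the density preserved by the BRST vectors. We also obtained the homogeneous Yang-Baxter deformations (\ref{YB}) of any background with an invariant Lagrangian, and the action (\ref{eta}) for the modified Yang-Baxter equation.

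Let us relate this to other articles. The transformation of the supervielbein, R-R field and dilaton under generalized dualities is known from the Green-Schwarz string and superspace double field theory \cite{BW,BHPZ}, as is the unimodularity condition. What we add is the pure spinor world-sheet theory, with the couplings $\Omega,\bar\Omega,C,\bar C,S$ and a direct proof of BRST invariance. For $AdS_5\times S^5$, a deformation of the current-current form (\ref{YB}) was found in \cite{BR} by homological perturbation theory. Equation (\ref{coef}) shows how the starting action must change when the modified equation is used. The related $\lambda$-deformation of the pure spinor string was constructed in \cite{BS}.

Some questions remain outside our treatment. We did not consider general dressing cosets, which \cite{BHPZ} includes for the Green-Schwarz string, nor the coordinate dependent backgrounds of \cite{DNO} when they fail to be dualizable in the sense of Section 3.1. Our dilaton formula assumes unimodularity, and we did not derive it for the model (\ref{eta}). Global properties and corrections beyond one loop also require a separate analysis.

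\end{document}
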